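\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Homeo}{\mathrm{Homeo}_{+}}
\newcommand{\Aff}{\mathrm{Aff}_{+}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\PH}{\mathbf{\Phi}}
\newcommand{\PS}{\mathbf{\Psi}}

\begin{document}

\begin{center} {\bf On groups of homeomorphisms of the interval with isolated fixed points} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract:} {\Small According to \cite{A1}, a finitely generated group of orientation preserving $C^1$ diffeomorphisms of the interval whose non-identity elements have finitely many fixed points either embeds in a power of the affine group or has infinite girth. We prove this alternative for homeomorphisms, assuming only that one endpoint is an isolated fixed point of every non-identity element. The non-affine groups turn out to satisfy no mixed identity, and every generating tuple with at least three entries can be given arbitrarily large girth by Nielsen moves. We also prove the Girth Alternative for groups of orientation preserving homeomorphisms of the line or the circle with isolated fixed points: such a group is solvable of derived length at most three or has infinite girth. The bound three is attained, and the alternative fails if countable sets of fixed points are allowed.}

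\vspace{1cm}

\section{Introduction}

Let $I=[0,1]$. As in \cite{A1}, $\PH$ stands for the class of subgroups of $\Homeo(I)$ whose non-identity elements have finitely many fixed points. We will work in the larger class $\PS$ of subgroups $\Gamma\leq \Homeo(I)$ such that the endpoint $1$ is an isolated fixed point of every non-identity element of $\Gamma$. Away from this endpoint nothing is assumed; for instance, elements may fix whole intervals.

\medskip

Navas \cite{N} showed that a group of orientation preserving analytic diffeomorphisms of $I$ which satisfies a law is solvable, and asked whether the finitely generated non-solvable ones have infinite girth. The main theorem of Akhmedov \cite{A1} answers this question: a finitely generated group of $C^1$ diffeomorphisms from $\PH$ either embeds in $\Aff(\R)^n$ for some $n$ or has infinite girth. Our first result requires no regularity.

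\begin{thm}\label{thm:main} Let $\Gamma$ be a finitely generated group from $\PS$ (for example, from $\PH$) which is not isomorphic to a subgroup of $\Aff(\R)$. Then $\Gamma$ has infinite girth. Moreover, for every $k\geq 3$, every generating $k$-tuple of $\Gamma$ is Nielsen equivalent to $k$-tuples of arbitrarily large girth.
\end{thm}

\begin{rem} The {\em girth} of a tuple of group elements is the length of the shortest non-trivial reduced word which vanishes on it. The girth of $\Gamma$ is the supremum of the girths of its finite generating tuples, and $girth_k(\Gamma)$ is the supremum over those with at most $k$ entries. A non-cyclic group satisfying a law has finite girth \cite{A4}. Two tuples are {\em Nielsen equivalent} if one is obtained from the other by repeatedly permuting entries, inverting an entry, or multiplying an entry by another one.

Let $d(\Gamma)$ be the minimal number of generators. Theorem \ref{thm:main} gives $girth_k(\Gamma)=\infty$ for $k=\max\{3,d(\Gamma)\}$, which is the least possible $k$ when $d(\Gamma)\geq 3$. When $d(\Gamma)=2$, we do not know whether two generators suffice.
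\end{rem}

Our second result allows the fixed points to accumulate at both ends of the interval, and also treats the circle. It applies, in particular, to groups of analytic diffeomorphisms of $\R$ or $S^1$.

\begin{thm}\label{thm:isolated} Let $M$ be $\R$ or $S^1$, and let $\Gamma\leq\Homeo(M)$ be a finitely generated group whose non-identity elements have only isolated fixed points. Then either $\Gamma$ is solvable of derived length at most $3$, or $girth_{d(\Gamma)+2}(\Gamma)=\infty$.
\end{thm}

Theorem \ref{thm:main} will be deduced from the next three propositions.

\begin{prop}\label{prop:affine} A group from $\PS$ with a non-trivial Abelian normal subgroup embeds in $\Aff(\R)$. In particular, every solvable group from $\PS$ embeds in $\Aff(\R)$, and is therefore metabelian.
\end{prop}

\begin{prop}\label{prop:nielsen} Let $\Gamma\in\PS$ be non-solvable and $k\geq 3$. Every generating $k$-tuple of $\Gamma$ is Nielsen equivalent to a tuple $(s_1,\dots,s_k)$ such that $\langle s_2,\dots,s_k\rangle$ is non-solvable.
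\end{prop}

\begin{prop}\label{prop:mif} Let $\Gamma\in\PS$, and let $H\leq \Gamma$ be non-solvable. Given finitely many non-identity elements $w(t)$ of the free product $\Gamma*\langle t\rangle$, there exists $\gamma\in H$ such that $w(\gamma)\neq 1$ for all of them. In particular, $\Gamma$ satisfies no non-trivial mixed identity.
\end{prop}

The groups of Theorem \ref{thm:isolated} may have a center, hence mixed identities. For them we use the following notion. Whenever a pair is denoted by $(g_0,g_1)$, its indices are read modulo $2$.

\begin{defn} Let $C\subset\Homeo(\R)$ be a finite symmetric set containing the identity, and $m\geq 1$. A pair $(g_0,g_1)$ in $\Homeo(\R)$ is {\em $(C,m)$-interlaced} if there are sets $P_\ell\subseteq \Fix(g_\ell)$, $0\leq \ell\leq m$, with $P_0\neq\emptyset$, such that for $\ell<m$ every point of $C(P_\ell)$ lies in a bounded component of $\R\setminus\Fix(g_{\ell+1})$ whose endpoints belong to $P_{\ell+1}$.
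\end{defn}

\begin{prop}\label{prop:pingpong} Let $\Gamma=\langle s_1,\dots,s_d\rangle\leq\Homeo(\R)$ and $C=\{1,s_1^{\pm1},\dots,s_d^{\pm1}\}$. If $\Gamma$ contains a $(C,m)$-interlaced pair for every $m$, then it has generating $(d+2)$-tuples of arbitrarily large girth.
\end{prop}

\begin{prop}\label{prop:interlaced} A non-solvable group $H\leq\Homeo(\R)$ contains $(C,m)$-interlaced pairs for all $C$ and $m$ in each of the following cases:

(i) every non-identity element of $H$ has its fixed set bounded above;

(ii) non-identity elements of $H$ have only isolated fixed points, and the set of global fixed points of $H$ is unbounded above.
\end{prop}

The set $C$ here is arbitrary. Thus {\em every finitely generated subgroup of $\Homeo(I)$ which contains a non-solvable subgroup from $\PS$ has infinite girth.}

\begin{rem} The proof in \cite{A1} relies on elements close to the identity, found by estimating derivatives, and on the classification of groups with a uniformly bounded number of fixed points (see \cite{A2}, and \cite{C} for the bound two). We use neither. Instead, we create fixed points one after another, each time raising the current element to a high power and multiplying it by an element which dominates it near the endpoint.

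Several other ingredients are known. The order at an endpoint is used in \cite{A1,A2}. Proposition \ref{prop:affine} is close to the results of Plante \cite{P} on solvable groups, and is proved here for completeness. Ping-pong of finite depth appears in \cite{A1,A3,N}, and the generating sets in Proposition \ref{prop:pingpong} are those of \cite{A3}; see also \cite{Nak}. Hull and Osin \cite{HO} proved that finitely generated groups without mixed identities have infinite girth. In \cite{ABGM} this is obtained with $d(\Gamma)+1$ generators, and it is asked when $d(\Gamma)$ generators suffice. The Girth Alternative (virtually solvable or of infinite girth) fails in the whole of $\Homeo(I)$, as reported in \cite{AM}.
\end{rem}

Section 2 contains the proofs of Propositions \ref{prop:affine} and \ref{prop:nielsen}. Proposition \ref{prop:mif} and Theorem \ref{thm:main} are proved in Section 3, and the remaining statements in Section 4. In Section 5 we show that in Theorem \ref{thm:isolated} the number $3$ cannot be lowered, and ``only isolated'' cannot be replaced with ``countably many''.

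\medskip

{\bf Notations:} We identify $(0,1)$ with $\R$. The set of points of $\R$ fixed by an element $g$ (by a group $H$) is $\Fix(g)$ (resp. $\Fix(H)$). So $\Gamma\in\PS$ means that $\Fix(g)$ is bounded above for all $g\in\Gamma\setminus\{1\}$. For a set $B$ of homeomorphisms, $B^r$ is the set of products of $r$ elements of $B$, with $B^0=\{1\}$, and $B(E)=\bigcup_{b\in B}b(E)$.

A group $\Gamma\in\PS$ is bi-ordered by letting $g<h$ if $g(x)<h(x)$ for all large $x$; the {\em sign} of an element refers to this order. Put $|g|=\max\{g,g^{-1}\}$ and, for $h\neq1$,
$$\Gamma^h=\{g\in\Gamma \ : \ |g|\leq |h|^n \ \text{for some} \ n\geq 1\}.$$
Non-identity elements $g,h$ are {\em comparable} if $\Gamma^g=\Gamma^h$. We use the following standard consequence of H\"older's theorem \cite[Ch.~IV]{F}: $\Gamma^h$ is a subgroup, it admits a non-zero non-decreasing homomorphism $\tau_h:\Gamma^h\to\R$, unique up to a positive factor, and $\tau_h(g)\neq0$ exactly when $g$ is comparable with $h$. In particular, conjugation by an element normalizing $\Gamma^h$ multiplies $\tau_h$ by a positive constant. The centralizer of $g$ in $\Gamma$ is $Z(g)$.

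\vspace{1cm}

\section{The order at infinity: affine groups and Nielsen moves}

In this section $\Gamma$ is a group from $\PS$.

\begin{lem}\label{lem:commute} Let $g,h\in\Gamma\setminus\{1\}$ commute. Then $\sup\Fix(g)=\sup\Fix(h)$, and $g,h$ are comparable. Consequently, $\tau_g$ is defined and injective on $Z(g)$, the group $Z(g)$ is Abelian, and $Z(g)=Z(h)$.
\end{lem}

{\bf Proof.} Each of $g,h$ preserves the fixed set of the other, so it fixes the largest point of this set when the set is non-empty. This gives the first claim. For the second, we may assume $g,h>1$. Take $p>\sup\Fix(g)$ and $n$ with $h^n(p)>g(p)$. Applying $g^j$, we get $h^n(g^j(p))>g(g^j(p))$. Since $g^j(p)\to+\infty$, it follows that $h^n>g$. By symmetry, $g$ and $h$ are comparable. The remaining claims follow at once. $\square$

\medskip

In particular, $\gamma$ normalizes $Z(g)$ as soon as $\gamma g\gamma^{-1}$ commutes with $g\neq 1$.

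\medskip

{\bf Proof of Proposition \ref{prop:affine}.} Let $g\neq1$ belong to an Abelian normal subgroup, $T=Z(g)$ and $\tau=\tau_g$. Then $T$ and $\Gamma^g$ are normal, and there is a homomorphism $\lambda:\Gamma\to\R_{>0}$ with $\tau(\gamma t\gamma^{-1})=\lambda(\gamma)\tau(t)$ for $t\in T$. Its kernel is $T$, so $[\Gamma,\Gamma]\leq T$. If $\Gamma=T$, we are done. Otherwise fix $f\notin T$ and put $\kappa(\gamma)=\tau(f\gamma f^{-1}\gamma^{-1})$. Then $\kappa(\gamma\delta)=\kappa(\gamma)+\lambda(\gamma)\kappa(\delta)$, so sending $\gamma$ to the map $x\mapsto\lambda(\gamma)x+\kappa(\gamma)$ defines a homomorphism to $\Aff(\R)$. Its kernel lies in $T$, where $\kappa=(\lambda(f)-1)\tau$ is injective. $\square$

\medskip

For Proposition \ref{prop:nielsen} we need to know when two affine subgroups have commuting translations.

\begin{lem}\label{lem:two} Let $x,y\in\Gamma\setminus\{1\}$ be comparable. If some $b\notin Z(x)$ normalizes both $Z(x)$ and $Z(y)$, then $x$ and $y$ commute.
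\end{lem}

{\bf Proof.} We may assume $b,x,y>1$. Let $T=Z(x)$, $T'=Z(y)$ and $\tau=\tau_x$, so that $\tau$ is injective on $T$ and on $T'$. We have $\tau(bgb^{-1})=\lambda\tau(g)$ on $\Gamma^x$ with $\lambda\neq1$; hence $\tau(T)$ and $\tau(T')$ are dense in $\R$. Choose a ray $Q=[p,\infty)$ containing no fixed point of $b$, $x$ or $y$. By Lemma \ref{lem:commute}, an inequality between two elements of $T$, or two elements of $T'$, holds pointwise on $Q$.

First, $\lambda>1$. Indeed, take $n$ with $x^n(p)>b(p)$. If $\lambda<1$, then $x^n\geq b^jx^nb^{-j}$ on $Q$, so $x^n(b^j(p))>b(b^j(p))$ for all $j\geq0$. This gives $b\in\Gamma^x$, and then $\lambda=1$, a contradiction.

Next, we claim that if $t\in T$, $t'\in T'$ and $\tau(t)>\tau(t')>0$, then $t>t'$ on $Q$. Pick $s\in T$ with $\tau(t)>\tau(s)>\tau(t')$. For large $j$ we have $s>t'$ on $b^j(Q)$, that is, $b^{-j}sb^j>b^{-j}t'b^j$ on $Q$. Put $n=\lceil\lambda^j\rceil$. Comparing the values of $\tau$, for large $j$ we obtain
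$$t\geq (b^{-j}sb^j)^n>(b^{-j}t'b^j)^n\geq t' \quad\text{on } Q.$$
This proves the claim, which also holds with $T$ and $T'$ interchanged.

Now take $t_1,t_2\in T$ with $0<\tau(t_1)<\tau(y)<\tau(t_2)$, and let $\delta=t_2t_1^{-1}$. On $Q$ we have $t_1<y<t_2$, hence
$$xy<xt_2=\delta t_1x<\delta yx, \qquad yx<t_2x=\delta xt_1<\delta xy.$$
Thus $z=|xy(yx)^{-1}|$ satisfies $z<\delta$ on the ray $Q'=xy(Q)\cap yx(Q)$. For any $n\geq 1$ we can arrange $n\tau(\delta)<\tau(x)$, which gives $z^n<\delta^n<x$ on $Q'$. If $z\neq1$, this is impossible at a point of $Q'$ to the right of $\Fix(z)$. $\square$

\medskip

{\bf Proof of Proposition \ref{prop:nielsen}.} Assume the contrary. By Proposition \ref{prop:affine}, any two entries of any tuple in the given Nielsen class generate a metabelian group. Let $b$ be an entry of the given tuple with the largest $|b|$. Then $\Gamma=\Gamma^b$, and $\tau_b$ vanishes on $[\Gamma,\Gamma]$. By Lemma \ref{lem:commute}, no conjugate of $b$ commutes with a non-identity element of $[\Gamma,\Gamma]$.

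Since $Z(b)$ is Abelian, some entry $a$ does not commute with $b$. Put $b_1=a^{-1}ba$ and $x=b_1b^{-1}\neq1$. The metabelian group $\langle a,b\rangle$ normalizes $Z(x)$. We will show that every other entry $e$ normalizes $Z(x)$ too, which contradicts Proposition \ref{prop:affine}.

Replacing $e$ with $ea$ if necessary, we may assume that $e$ does not commute with $b$. Put $b_2=ebe^{-1}$ and $y=bb_2^{-1}\neq 1$. Then $\langle b,e\rangle$ normalizes $Z(y)$, so it suffices to prove that $x$ and $y$ commute. We may assume $xy\neq1$. The group $\langle b_1,ea\rangle=a^{-1}\langle b,ae\rangle a$ is metabelian and contains $b_2=(ea)b_1(ea)^{-1}$, and $xy=b_1b_2^{-1}$ is a commutator in it. Hence $b_1$ and $b_2$ normalize $Z(xy)$.

Two of the elements $x,y,xy$ are comparable. Apply Lemma \ref{lem:two} to them, using $b$ for the pair $(x,y)$, $b_1$ for $(x,xy)$, and $b_2$ for $(y,xy)$. In each case $x$ and $y$ commute. $\square$

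\vspace{1cm}

\section{Ladders and mixed identities}

Non-solvability enters our constructions through the following lemma.

\begin{lem}\label{lem:chain} Let $H$ be a non-solvable group and $R\geq1$. There exist subgroups $1\neq H_0\leq H_1\leq\dots\leq H_R\leq H$ and a finite symmetric set $B\subset H$ containing $1$ with the following property. For every realization of $H$ as a group from $\PS$, every $1\leq j\leq R$ and either sign, there is $h\in B\cap H_j$ such that all elements of $hH_{j-1}$ are non-trivial and have this sign.
\end{lem}

{\bf Proof.} Let $H_0$ be a non-trivial cyclic subgroup of the derived subgroup $H^{(R)}$. Writing generators as products of commutators, we successively find finitely generated $H_j\leq H^{(R-j)}$ with $H_{j-1}\leq[H_j,H_j]$. Let $B$ consist of $1$ and finite symmetric generating sets of all the $H_j$. In a given realization, let $h$ be the largest generator of $H_j$. Then $\tau_h$ is defined on $H_j$ and vanishes on $H_{j-1}$, so one of $h^{\pm1}$ is as required. $\square$

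\medskip

The configuration in the next lemma will be called a {\em ladder} of length $L$ for $C$.

\begin{lem}\label{lem:ladder} Let $H\in\PS$ be non-solvable, $C\subset\Homeo(\R)$ be finite, and $L\geq 1$. There exist $g_0,g_1\in H$ and points $x_1<\dots<x_{L+1}$, with $x_1$ arbitrarily large, such that the intervals $J_j=[x_j,x_{j+1}]$ satisfy:

(i) $g_j(J_j)\cap J_j=\emptyset$ for $1\leq j\leq L$;

(ii) $g_j$ moves $J_j$ and $J_{j+2}$ in opposite directions for $1\leq j\leq L-2$;

(iii) if $1<j<L$ and $p\in\Fix(g_{j+1})\cap J_j$, then $C(p)\subset \mathrm{int}\,J_j$.
\end{lem}

{\bf Proof.} Apply Lemma \ref{lem:chain} with $R=L+2$. The pointwise maximum of $x\mapsto x+1$ and the elements of $B\cup C\cup C^{-1}$ is a homeomorphism moving every point to the right, so it is conjugate in $\Homeo(\R)$ to the unit translation. After this conjugation, the elements of $B\cup C$ move every point by at most $1$.

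Let us say that $u$ {\em jumps over $[a,b]$ with margin $r\geq0$} if $u(a-1)>b+1+r$ (to the right) or $u(b+1)<a-1-r$ (to the left). In that case $u$ has no fixed point in $[a-1,b+1]$. If moreover $r\geq1$, then for all $h\in B$ and $n\geq1$ the element $hu^n$ jumps over $[a,b]$ in the same direction with margin $r-1$.

We construct non-identity elements $u_j\in H_j$ and points $x_j$ with
\begin{equation}\label{eq:far}
x_j-L-1>\sup\Fix(u_j).
\end{equation}
Take $u_1=u_2\in H_0\setminus\{1\}$ and any sufficiently large $x_1$. Suppose that $u_1,\dots,u_{j+1}$ and $x_1,\dots,x_j$ are defined, where $j\leq L$. Choose $x_{j+1}>x_j$ as required by \eqref{eq:far}. By \eqref{eq:far}, for some $n\geq1$ the power $u_j^n$ jumps over $J_j$ with margin $L$, to the right if $u_j>1$ and to the left if $u_j<1$. Put $u_{j+2}=hu_j^n$, choosing $h\in B\cap H_{j+2}$ so that $u_{j+2}$ and $u_j$ have opposite signs.

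Finally, let $g_{L+1}=u_{L+1}$ and $g_{L+2}=u_{L+2}$. Each margin has been decreased at most $L$ times, so $g_j$ jumps over $J_j$ in the direction given by the sign of $u_j$. This yields (i) and (ii). Since $g_{j+1}$ jumps over $J_{j-1}$ and $J_{j+1}$, its fixed points in $J_j$ lie in $(x_j+1,x_{j+1}-1)$, which yields (iii). $\square$

\medskip

By (ii), $g_{j+1}$ does have a fixed point in $J_j$ for $1<j<L$. Hence, for $3\leq j\leq L-2$, the component $O_j$ of $\R\setminus\Fix(g_j)$ containing $J_j$ has its endpoints in $J_{j-1}$ and $J_{j+1}$. By (i), for such $j$,
\begin{equation}\label{eq:step}
g_j^e(J_j)\subset J_{j-1}\cup J_{j+1}\quad\text{for all } e\neq0.
\end{equation}

{\bf Proof of Proposition \ref{prop:mif}.} After conjugation by a large power of $t$, each given word takes the form
$$w(t)=t^{e_r}c_rt^{e_{r-1}}\cdots c_1t^{e_0},\qquad r\geq0,\ e_i\neq0,\ c_i\in\Gamma\setminus\{1\}.$$
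Let $m$ bound the numbers $r$, and let $C$ be the set of all the $c_i$. Take a ladder in $H$ of length $L=8m+20$ for $C$, lying to the right of all fixed points of the elements of $C$. Put $\alpha=g_0$ and $\beta=g_1^n$. We claim that, if $n$ is large, then for all $c\in C$ and all odd $j$ with $5\leq j\leq L-4$,
\begin{equation}\label{eq:conj}
\beta^{-1}c\beta(J_j)\subset J_{j-3}\cup J_{j-1}\cup J_{j+1}\cup J_{j+3}.
\end{equation}

Suppose that $g_1$ moves $J_j$ to the right, hence $J_{j+2}$ to the left; the other case is symmetric. Let $q$ be the right endpoint of $O_j$ and $q'$ the left endpoint of $O_{j+2}$. Put $U=(q-\epsilon,q)$ and $U'=(q',q'+\epsilon)$. For small $\epsilon>0$, the interval $c(U)$ lies in $J_{j+1}$ by (iii), and it misses $U$ because $c(q)\neq q$. It also misses $U'$: if $c(q)\neq q'$ this follows by continuity, and if $c(q)=q'$ the two intervals lie on opposite sides of $q'$.

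For large $n$ we have $\beta(J_j)\subset U$ and $\beta(J_{j+2})\subset U'$. Therefore $\beta^{-1}c\beta(J_j)$ misses $J_j$ and $J_{j+2}$. It is contained in $\beta^{-1}(J_{j+1})$, which lies in $J_{j-1}\cup\dots\cup J_{j+3}$ since $g_1$ has fixed points in $J_{j-1}$ and $J_{j+3}$. This proves \eqref{eq:conj}.

Now let $\gamma=\beta\alpha\beta^{-1}\in H$. Then
$$\beta^{-1}w(\gamma)\beta=\alpha^{e_r}(\beta^{-1}c_r\beta)\alpha^{e_{r-1}}\cdots(\beta^{-1}c_1\beta)\alpha^{e_0}.$$
Apply this element to an interior point of $J_{4m+10}$. By \eqref{eq:step} and \eqref{eq:conj}, each of the $2r+1$ factors changes the parity of the index of the interval. The index moves by at most $4m+1$ in total, so it stays in the permitted range. The point ends in an interval with odd index, hence $w(\gamma)\neq1$. $\square$

\medskip

{\bf Proof of Theorem \ref{thm:main}.} By Proposition \ref{prop:affine}, $\Gamma$ is non-solvable. By Proposition \ref{prop:nielsen}, we may assume that the given tuple $(s_1,\dots,s_k)$ has $H=\langle s_2,\dots,s_k\rangle$ non-solvable. After Nielsen moves among $s_2,\dots,s_k$, these entries are all non-trivial, hence of infinite order.

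Fix $n\geq 1$. Put $z=ts_1$, so that $\Gamma*\langle t\rangle=\Gamma*\langle z\rangle$, and let $y_i=z^{in}s_iz^{-in}$ for $2\leq i\leq k$. Consider a non-trivial reduced word of length less than $n$ in $z,y_2,\dots,y_k$. When it is expanded, a segment $y_i^ez^ay_j^{e'}$ joining two consecutive maximal powers of letters $y$ produces $s_i^ez^{a+(j-i)n}s_j^{e'}$. The middle exponent is non-zero, because $|a|<n$, and $a\neq0$ if $i=j$. Thus the word is non-trivial in $\Gamma*\langle z\rangle$.

By Proposition \ref{prop:mif}, all these words remain non-trivial under some substitution $t=\gamma\in H$. The resulting tuple $(z,y_2,\dots,y_k)$ has girth at least $n$. Since $\gamma$ is a word in $s_2,\dots,s_k$, it is Nielsen equivalent to $(s_1,\dots,s_k)$. $\square$

\vspace{1cm}

\section{Interlaced pairs}

{\bf Proof of Proposition \ref{prop:pingpong}.} Fix $N\geq 1$. Treating $\alpha,\beta,s_i$ as letters for the moment, put $y_i=\alpha^{iN}s_i\beta^{iN}$. Let $w$ be a non-trivial reduced word of length less than $N$ in $\alpha,\beta,y_1,\dots,y_d$. When $w$ is expanded, the segment between two consecutive letters $s^{\pm1}$ has one of the forms
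$$\beta^{iN}v\alpha^{jN},\quad \alpha^{-iN}v\beta^{-jN},\quad \beta^{iN}v\beta^{-jN},\quad \alpha^{-iN}v\alpha^{jN}.$$
Here $v$ is a reduced word in $\alpha,\beta$ of length less than $N$, and in the last two cases $v\neq1$ or $i\neq j$. After reduction, such a segment is non-empty, and it begins and ends with powers of the displayed letters. The blocks adjacent to the first and last letters $s^{\pm1}$ survive for the same reason. So every $s_i^{\pm1}$ stands between a power of $\alpha$ and a power of $\beta$, and a conjugate of $w$ by a large power of $\alpha$ has the alternating form
\begin{equation}\label{eq:alt}
\alpha^{e_r}c_r\beta^{e_{r-1}}c_{r-1}\cdots\beta^{e_2}c_2\alpha^{e_1},\qquad r \text{ odd},\ e_\ell\neq0,\ c_\ell\in C.
\end{equation}

Let $m$ bound $r$ for the finitely many words $w$, and take a $(C,m)$-interlaced pair in $\Gamma$. We may assume that $P_0=\{p\}$ and that all $P_\ell$ are finite. Note that $p\notin\Fix(g_1)$. Choose compact neighborhoods $U_\ell$ of $P_\ell$ so small that $p\notin U_\ell$ for odd $\ell$, and that, for $\ell<m$, the set $C(U_\ell)$ is covered by the components of $\R\setminus\Fix(g_{\ell+1})$ which meet $C(P_\ell)$. For large $n$,
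$$g_{\ell+1}^{ne}(C(U_\ell))\subset U_{\ell+1}\quad\text{for all } e\neq0,\ \ell<m.$$
With $\alpha=g_1^n$ and $\beta=g_0^n$, the element \eqref{eq:alt} maps $p$ into $U_r$, so it is non-trivial. Hence the generating tuple $(\alpha,\beta,y_1,\dots,y_d)$ has girth at least $N$. $\square$

\medskip

{\bf Proof of Proposition \ref{prop:interlaced}(i).} Take a ladder of length $4m+10$ for $C$. Let $P_\ell$ be the set of fixed points of $g_\ell$ in the intervals $J_j$ with $|j-(2m+5)|\leq\ell$. Then $P_0\neq\emptyset$. If $p\in P_\ell\cap J_j$, then $j$ and $\ell+1$ have the same parity. So $C(p)\subset J_j\subset O_j$, and the endpoints of $O_j$ belong to $P_{\ell+1}$. $\square$

\medskip

In case (ii), the elements of $C$ may carry a point from one $H$-invariant interval to another, so we have to work near many global fixed points simultaneously. We will use B.~H.~Neumann's lemma \cite{Ne} that a group is not a finite union of cosets of subgroups of infinite index. It implies that if $D,E$ are finite subsets of an $H$-set, and all points of $D$ have infinite orbits, then $\gamma(D)\cap E=\emptyset$ for some $\gamma\in H$.

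\medskip

{\bf Proof of Proposition \ref{prop:interlaced}(ii).} {\em Step 1: the initial pair.} Choose points $a_m<\dots<a_0<b_0<\dots<b_m$ of $\Fix(H)$, in this order, so that the intervals $W_\ell=[a_\ell,b_\ell]$ satisfy $C(W_\ell)\subset W_{\ell+1}$. Put
$$W=W_m,\qquad F=\Fix(H)\cap W,\qquad X=W\setminus F.$$
The set $F$ is finite, and so is $A(u)=\Fix(u)\cap X$ for every $u\in H\setminus\{1\}$. Let $\Sigma$ be the set of ends of the components of $X$, two for each component. For $\sigma\in\Sigma$, identify the corresponding component with $\R$ so that $\sigma$ becomes $+\infty$. This realizes $H$ as a group from $\PS$, so we may speak of signs at $\sigma$.

Apply Lemma \ref{lem:chain} with $R=2|\Sigma|(m+1)$. Pick $u\in H_0\setminus\{1\}$ and let $D=B^R(A(u))\subset X$. Points of $X$ have infinite $H$-orbits, so there are $\gamma_0,\gamma_1\in H$ with
$$\gamma_0(D)\cap C(F)=\emptyset,\qquad \gamma_1(D)\cap C(F\cup\gamma_0(D))=\emptyset.$$
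Let $Y\subset \R$ be a compact neighborhood of $F\cup\gamma_0(D)\cup\gamma_1(D)$ which misses the finite set $C(F)\setminus F$. Since $C$ is symmetric,
\begin{equation}\label{eq:Y}
C(Y\setminus F)\cap F=\emptyset.
\end{equation}

For $i=0,1$ put $u_i=\gamma_iu\gamma_i^{-1}$, $B_i=\gamma_iB\gamma_i^{-1}$ and $r_i=R$. We will modify $u_i$ at most $R$ times, decreasing $r_i$ by one each time. At all stages $u_i$ will be a non-identity element of $\gamma_iH_{R-r_i}\gamma_i^{-1}$, and the finite sets $E_i=B_i^{r_i}(A(u_i))\subset X$ will satisfy
\begin{equation}\label{eq:inv}
E_0\cup E_1\subset\mathrm{int}\,Y,\qquad C(E_0)\cap E_1=\emptyset.
\end{equation}
This holds initially. The second condition is symmetric in $E_0$ and $E_1$.

\medskip

{\em Step 2: one modification.} Suppose we are given $i$, an end $\sigma$, and a sign. By Lemma \ref{lem:chain}, there is $h\in B_i\cap\gamma_iH_{R-r_i+1}\gamma_i^{-1}$ such that $v=hu_i^n$ has this sign at $\sigma$ for every $n$. If $U$ is an open neighborhood of $A(u_i)\cup F$ and $n$ is large, then $u_i^n(W\setminus U)\subset U$. Hence $A(v)\subset U\cup h(U)$, and
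$$B_i^{r_i-1}(A(v))\subset B_i^{r_i}(U).$$
The right side can be placed in any neighborhood of $E_i\cup F$. By \eqref{eq:Y} and \eqref{eq:inv}, $E_i\cup F$ is contained in the open set $\mathrm{int}\,Y\setminus C(E_{1-i})$. So we can fix $n\geq 1$ such that \eqref{eq:inv} holds with $(v,r_i-1)$ in place of $(u_i,r_i)$.

Next choose a point $y\in X$, the {\em marker}, so close to $\sigma$ that $B_i^R(y)$ lies in the component of $X\setminus A(v)$ adjacent to $\sigma$. For some $n'\geq1$, the point $v^{n'}(y)$ is outside the convex hull of $B_i^R(y)$. Replace $u_i$ with $v^{n'}$ and $r_i$ with $r_i-1$. Since $A(v^{n'})=A(v)$, condition \eqref{eq:inv} is preserved.

All later versions of $u_i$ move $y$ in the same direction. Indeed, suppose that $u_i(y)>b(y)$ for all $b\in B_i^{r_i}$. Then, for any $h\in B_i$ and $n\geq1$, we have $hu_i^n(y)\geq hu_i(y)>b(y)$ for all $b\in B_i^{r_i-1}$, and the same bound holds for the positive powers of $hu_i^n$. The other direction is symmetric.

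\medskip

{\em Step 3: the rounds.} Call a subset of $X$ a {\em core} if it meets every component of $X$ in a non-empty compact interval. Start with any core $K_0$. For $\ell=0,\dots,m$ in turn, modify $u_{\ell \bmod 2}$ twice at each $\sigma\in\Sigma$, with opposite signs, placing both markers strictly between $K_\ell$ and $\sigma$. Let $K'_\ell$ be a core containing $K_\ell$ and these markers. By \eqref{eq:Y}, the compact set $W\cap C(K'_\ell\cap Y)$ lies in $X$; let $K_{\ell+1}$ be a core containing it.

Let $g_0,g_1$ be the final versions of $u_0,u_1$. The element $g_\ell$ moves the two markers placed at $\sigma$ in round $\ell$ in opposite directions. Thus, in each component of $X$, it has fixed points in $K'_\ell$ on both sides of $K_\ell$. Put
$$P_\ell=\Fix(g_\ell)\cap K'_\ell\cap W_\ell.$$
Since $W_0$ contains a component of $X$, we have $P_0\neq\emptyset$. Let $\ell<m$, $p\in P_\ell$ and $c\in C$. Then $c(p)\in W_{\ell+1}$, and $p\in Y$ by \eqref{eq:inv}, so $c(p)\in K_{\ell+1}$. Again by \eqref{eq:inv}, $g_{\ell+1}$ does not fix $c(p)$. Its nearest fixed points on the two sides of $c(p)$ lie in $K'_{\ell+1}$. They also lie in $W_{\ell+1}$, whose endpoints are fixed by $H$. Hence they belong to $P_{\ell+1}$. $\square$

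\medskip

{\bf Proof of Theorem \ref{thm:isolated}.} Let first $M=\R$. Fix a generating tuple of size $d=d(\Gamma)$, and let $C$ be as in Proposition \ref{prop:pingpong}. Call a subgroup $H\leq\Gamma$ {\em pinned} if $\Fix(H)$ is unbounded above. If no non-trivial subgroup is pinned, then $\Gamma\in\PS$, and we conclude by Propositions \ref{prop:affine}, \ref{prop:pingpong} and \ref{prop:interlaced}(i). If some pinned subgroup is non-solvable, we conclude by Propositions \ref{prop:pingpong} and \ref{prop:interlaced}(ii).

So assume that non-trivial pinned subgroups exist and that all of them are solvable. They are then metabelian by Proposition \ref{prop:affine}, since a subgroup fixing $p$ acts faithfully on $(-\infty,p)$ as a group from $\PS$.

Observe that an increasing homeomorphism which has a fixed point and preserves a closed discrete set must fix this set pointwise. In particular, two commuting non-identity elements of $\Gamma$ with non-empty fixed sets have the same fixed set.

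We claim that there is $z\neq1$ such that $D=\Fix(z)$ is unbounded above, and $\gamma(D)=D$ whenever $\gamma\in\Gamma$ and $\gamma(D)\cap D$ is unbounded above. If all pinned subgroups are Abelian, any non-identity element $z$ of a pinned subgroup will do, by the observation applied to $z$ and $\gamma z\gamma^{-1}$. Otherwise, let $G$ be a non-Abelian pinned subgroup and $1\neq z\in[G,G]$. The $G$-conjugates of $z$ commute with $z$, so $G$ preserves $D$, and therefore fixes it pointwise. If $\gamma(D)\cap D$ is unbounded above, then $\langle G,\gamma G\gamma^{-1}\rangle$ is pinned, hence metabelian. So $z$ commutes with $\gamma z\gamma^{-1}$, and $\gamma(D)=D$. The claim is proved.

Suppose that $D$ has finitely many translates under $\Gamma$. Their union is closed and discrete, so $\Gamma$ acts on it through a cyclic group. The kernel is pinned, hence metabelian, and $\Gamma$ has derived length at most $3$.

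Otherwise, choose $\gamma$ with $\gamma(D)\neq c(D)$ for all $c\in C$, and put $g_0=z$, $g_1=\gamma z\gamma^{-1}$. By the claim, the sets $C(\Fix(g_i))\cap\Fix(g_{i+1})$, $i=0,1$, are bounded above. Choose $a_m\in\Fix(g_m)$ to the right of both. For $\ell=m-1,\dots,0$, choose $a_\ell\in\Fix(g_\ell)$ with $\min C(a_\ell)>a_{\ell+1}$. The sets $P_\ell=\Fix(g_\ell)\cap[a_\ell,\infty)$ show that $(g_0,g_1)$ is $(C,m)$-interlaced. As $m$ is arbitrary, Proposition \ref{prop:pingpong} applies.

\medskip

Finally, let $M=S^1$. Lifts of $d$ generators of $\Gamma$ generate a central extension $\widetilde\Gamma\leq\Homeo(\R)$ of $\Gamma$, whose non-identity elements have only isolated fixed points. If $\Gamma^{(3)}\neq1$, then $\widetilde\Gamma$ has generating $(d+2)$-tuples of arbitrarily large girth. Let $w$ be a relation of length $r$ for the image of such a tuple in $\Gamma$. Choose a letter which does not commute with $w$ in the free group. Its commutator with $w$ is a non-trivial relation in $\widetilde\Gamma$ of length at most $2r+2$. So the images also have arbitrarily large girth. $\square$

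\vspace{1cm}

\section{Sharpness of Theorem \ref{thm:isolated}}

\begin{prop} Derived length $3$ occurs in Theorem \ref{thm:isolated}, both for $\R$ and for $S^1$.
\end{prop}

{\bf Proof.} Let $K$ be the two-generated group of maps $x\mapsto\pi^nx+q(\pi)$, where $n\in\Z$ and $q$ is an integer Laurent polynomial. Since $\pi$ is transcendental, replacing it with $\pi^{-1}$ defines an automorphism $\theta$ of $K$ of order two. Identify $(0,1)$ with $\R$, and let $g\in K$ act on each $(j,j+1)$, $j\in \Z$, as the translated copy of $\theta^j(g)$. Together with the unit translation, this gives a faithful action of $K\rtimes_\theta\Z$ on $\R$, and of $K\rtimes_\theta\Z/2\Z$ on $\R/2\Z$, with isolated fixed points. In both cases the commutator subgroup contains the element $x\mapsto\pi^2x$ and a non-trivial translation of $K$, so it is not Abelian. $\square$

\medskip

The group in the last proposition adapts the construction of non-solvable, residually solvable groups with a law due to de Cornulier and Mann \cite{CM}.

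\begin{prop} There is a two-generated subgroup of $\Homeo(I)$ which has finite girth and is not virtually solvable, and whose non-identity elements have at most countably many fixed points.
\end{prop}

{\bf Proof.} A group is {\em poly-$\Z$} if it has a finite subnormal series with infinite cyclic factors; this property passes to subgroups and extensions. Let $V_0=1$ and $V_{n+1}=(V_n\times V_n)\rtimes\Z$, where the generator of $\Z$ exchanges the factors. Reducing each $\Z$ modulo $2$ maps $V_n$ onto a Sylow $2$-subgroup of $\mathrm{Sym}(2^n)$, with Abelian kernel. By Razmyslov's theorem \cite{R}, finite groups of exponent $4$ have unbounded derived length. Their preimages in the groups $V_n$ are poly-$\Z$ groups $P$ of unbounded derived length in which fourth powers commute.

Let $P=\langle p_1,\dots,p_r\rangle$ be one of them and $N=2^{r+1}$. Following \cite{NN}, consider $P^{\Z/N\Z}\rtimes\langle f\rangle$, where $f$ has infinite order and shifts the coordinates. Let $a$ have the entry $p_i$ at position $2^i$ for $1\leq i\leq r$, and $1$ elsewhere. Let $a_i$ be the shift of $a$ which brings position $2^i$ to $0$. For $i\neq j$, the supports of $a_i$ and $a_j$ can meet only at $0$. Thus $\langle a,f\rangle$ contains a copy of $[P,P]$ at position $0$. We obtain two-generated poly-$\Z$ groups $G_1,G_2,\dots$ of unbounded derived length which satisfy the law $[[x_1,x_2]^4,[x_3,x_4]^4]=1$.

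Let $\Gamma\leq\prod G_n$ be generated by the two sequences of generators. It has solvable quotients of unbounded derived length, so it is not virtually solvable. It satisfies the above law, so its girth is finite. The kernels $N_n$ of its projections to $G_1\times\dots\times G_n$ intersect trivially, and their chain refines to a chain $\Gamma=\Gamma_0\triangleright\Gamma_1\triangleright\dots$ with $\Gamma_j/\Gamma_{j+1}\cong\Z$.

Fixing these isomorphisms orders the left cosets of $\Gamma_{j+1}$ inside each left coset of $\Gamma_j$ like $\Z$, in a $\Gamma$-invariant way. Assign the interval $(0,1)$ to $\Gamma_0$. Inductively, cut the interval of each coset of $\Gamma_j$ into a bi-infinite sequence of adjacent open intervals of at most half its length, and assign these, in order, to the cosets of $\Gamma_{j+1}$ it contains. The action on cosets induces an order preserving action on the dense set of cut points, which extends to an action on $I$ by homeomorphisms. Any $g\neq1$ lies outside some normal subgroup $N_n=\Gamma_j$, so it moves every interval of level $j$ off itself. Hence the action is faithful, and $g$ can fix only $0$, $1$ and the countably many cut points of the first $j$ levels. $\square$

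\vspace{1cm}

\end{document}
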